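\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate, hyperref, tikz, fullpage, parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dT}{d_{\mathrm{Th}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}

\title{Thurston's metric on the Hitchin component is not a length metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed orientable surface of genus at least two and every $d\geq 3$, we construct pairs of Hitchin representations in $\PGL_d(\R)$ whose Thurston distance tends to zero, while the lengths of all paths joining them stay bounded away from zero. This holds both for the spectral radius and for the Hilbert length.
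\end{abstract}
\maketitle

\section{Introduction} \label{sec:introduction}

Let $S$ be a closed, connected, orientable surface of genus at least two, and let $\Gamma=\pi_1(S)$. A representation $\Gamma\to\PGL_d(\R)$ is \emph{Fuchsian} if it is the $(d-1)$-st symmetric power of the holonomy of a hyperbolic metric. The \emph{Hitchin component} $\Hit_d(S)$ consists of the conjugacy classes of representations that can be deformed to a Fuchsian one. We represent elements of $\PGL_d(\R)$ by matrices of determinant $\pm1$, and write $r(M)$ for the spectral radius of $M$. A representation $\sigma$ has a marked length spectrum $L_\sigma$, given by either the \emph{spectral length} or the \emph{Hilbert length}:
\[ L_\sigma(w)=\log r(\sigma(w)) \qquad\text{or}\qquad L_\sigma(w)=\log r(\sigma(w))+\log r(\sigma(w)^{-1}). \]
For $\sigma\in\Hit_d(S)$, the \emph{entropy} $h(\sigma)\in(0,\infty)$ is the critical exponent of the series $\sum e^{-\delta L_\sigma(w)}$, summed over the non-trivial conjugacy classes of $\Gamma$. \emph{Thurston's metric} is
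\[ \dT(\sigma,\sigma')=\log\sup_{w\neq1}\frac{h(\sigma')L_{\sigma'}(w)}{h(\sigma)L_\sigma(w)}. \]
It is non-negative, by the definition of entropy.

For $d=2$, this is the asymmetric metric on Teichm\"uller space introduced in \cite{Thurston}. Thurston proved that it has two other descriptions: it is the logarithm of the least Lipschitz constant between the two surfaces, and it is the path distance of a Finsler norm. Both have been tested in wider settings. For surfaces of variable negative curvature, Gogolev and Marshall Reber showed that the first description fails \cite{GMR}. For the second description in variable curvature, see \cite[Conjecture 5.7]{GKL} and \cite{DaiKnieper}.

In higher rank, the theory is due to Carvajales, Dai, Pozzetti and Wienhard \cite{CDPW}. They prove that $\dT$ is an asymmetric distance on $\Hit_d(S)$ for the spectral length. For the Hilbert length, one must first identify each $\sigma$ with its contragredient $\sigma^*$. They also show that the derivative of $\dT$ along a path $\sigma_t$ is given by the Finsler norm
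\[ \|\dot\sigma_t\|_{\mathrm{Th}}=\sup_{w\neq1}\frac{d}{dt}\log\big(h(\sigma_t)L_{\sigma_t}(w)\big). \]
Let $d_F(\sigma,\sigma')$ be the infimum of the Finsler lengths of piecewise $C^1$ paths from $\sigma$ to $\sigma'$. Integrating the norm shows that a path through a point $\tau$ has length at least $\dT(\sigma,\tau)+\dT(\tau,\sigma')$, so $\dT\leq d_F$. Whether equality holds is not decided in \cite{CDPW}, and to our knowledge it has remained open for every $d\geq3$.

This can be read as a semi-rigidity problem. Suppose that $L_{\sigma'}\leq L_\sigma$, with equality for some curve. If $\dT=d_F$, then $\sigma$ can be deformed to $\sigma'$ so that, up to rescaling and an arbitrarily small error, no length ever increases. We show that the two distances differ in every higher rank, and that they are not even comparable.

\begin{theorem} \label{thm:main}
Let $S$ be a closed, connected, orientable surface of genus at least two, let $d\geq3$, and let $L$ be the spectral length or the Hilbert length. There are a constant $c>0$ and representations $\rho_s,\rho_s'\in\Hit_d(S)$, defined for all large $s$, such that
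\[ \lim_{s\to\infty}\dT(\rho_s,\rho_s')=0, \]
while every continuous path from $\rho_s$ to $\rho'_s$ in $\Hit_d(S)$ contains a point $\sigma$ with
\[ \dT(\rho_s,\sigma)+\dT(\sigma,\rho_s')\geq c. \]
In particular $d_F(\rho_s,\rho_s')\geq c$, so $\dT\neq d_F$ and the ratio $d_F/\dT$ is unbounded.
\end{theorem}

\begin{rem} \label{rem:scope} Two comments on the scope of Theorem \ref{thm:main} are in order.
\begin{enumerate}
\item For the Hilbert length we also have $\dT(\rho_s',\rho_s)\to0$, and the lower bound also holds for paths ending at $(\rho_s')^*$. Thus passing to the quotient by the contragredient does not restore the equality.
\item Other length functions are considered in \cite{CDPW}, notably the first simple root. We make no claim about them.
\end{enumerate}
\end{rem}

The proof has a parallel in \cite{GMR}, where two operations are combined. Length is moved from one loop of a figure eight to the other, which goes unnoticed because the closed geodesic only records the total. The metric is also expanded away from the figure eight, so that every curve which leaves it pays a penalty. A Hitchin representation cannot be perturbed in a small region of the surface, but both operations have analogues given by bending along a separating curve $\gamma$.

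A large bending is the penalty. It lengthens every curve that crosses $\gamma$, and has no effect on curves that stay on one side. The role of the figure eight is played by curves made of one loop on each side of $\gamma$. Such a curve crosses $\gamma$ once in each direction, and only the total cost of the two crossings is recorded. For the spectral length, these two costs are read from the top and the bottom of a polygon with vertices among $d$ labelled points $p_1,\dots,p_d$. We pass from $\rho_s$ to $\rho'_s$ by moving $p_2$ from the top to the bottom, in such a way that the total cost increases at most negligibly. A short path from $\rho_s$ to $\rho_s'$ can hardly change the representation on either side of $\gamma$. At some moment it must carry $p_2$ across the chord $p_1p_d$, and we show that one of the two-loop curves then has the wrong length.

The difficulty is that a curve may cross $\gamma$ many times, and may wind around $\gamma$ arbitrarily often at each crossing, while we need one inequality for all curves. Positivity resolves this by ruling out cancellation in the matrix products. For $d=3$, the deformation we use is Goldman's bulging \cite{Goldman}. Length estimates for large bendings, and the behavior of entropy under them, have been studied by Foulon and Kim \cite{FoulonKim} for $d=3$, and by Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM} in general. Claims \ref{claim:length} and \ref{claim:entropy} are statements of that kind, and we prove them in the form we need.

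Section \ref{sec:preliminaries} collects the facts we use about Hitchin representations. Section \ref{sec:outline} lists the properties required of $\rho_s$ and $\rho'_s$ and deduces the theorem from them. The representations are constructed in Section \ref{sec:construction}.

\section{Preliminaries} \label{sec:preliminaries}

Fix a hyperbolic metric on $S$, and a simple closed geodesic which separates $S$ into subsurfaces $A$ and $B$. Let $\gamma\in\Gamma$ represent this geodesic, so that $\Gamma=\Gamma_A*_{\langle\gamma\rangle}\Gamma_B$. The fixed points $\gamma^\pm$ divide $\partial\Gamma$ into two open arcs $I_A$ and $I_B$. We name them so that every element of $\Gamma_A\setminus\langle\gamma\rangle$ maps $\overline{I_B}$ into $I_A$, and every element of $\Gamma_B\setminus\langle\gamma\rangle$ maps $\overline{I_A}$ into $I_B$.

Choose a compact arc in $I_A$ which meets every $\langle\gamma\rangle$-orbit in $I_A$. Each double coset $\langle\gamma\rangle x\langle\gamma\rangle$ in $\Gamma_A\setminus\langle\gamma\rangle$ has a representative $x$ such that both $x\gamma^+$ and $x^{-1}\gamma^+$ lie in this arc. Let $R_A$ contain one such representative for each double coset, and define $R_B$ likewise. Every element of $\Gamma$ which is not conjugate into $\Gamma_A$ or $\Gamma_B$ is conjugate to a word
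\begin{equation} \label{eqn:word}
w=x_1\gamma^{n_1}y_1\gamma^{n_1'}\cdots x_m\gamma^{n_m}y_m\gamma^{n_m'},\qquad x_j\in R_A,\quad y_j\in R_B,\quad n_j,n_j'\in\Z.
\end{equation}

Let $\sigma\in\Hit_d(S)$. By \cite{Labourie}, the image of every non-trivial element is diagonalizable over $\R$, with eigenvalues of distinct moduli. Let $\lambda(\sigma)=(\lambda_1,\dots,\lambda_d)$ list the logarithms of these moduli for $\sigma(\gamma)$, in decreasing order. Note that $\sum\lambda_i=0$. A basis of eigenvectors of $\sigma(\gamma)$, in the same order, is called \emph{adapted}. We write $\|M\|$ for the operator norm of a matrix, $|M|$ for the matrix of absolute values of its entries, and $e^v$ for the diagonal matrix with entries $e^{v_i}$.

We need three lemmas, all of which follow from known results. The first is a form of the positivity of Hitchin representations \cite{FG}.

\begin{lemma} \label{lem:positive}
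Write $\sigma\in\Hit_d(S)$ in an adapted basis. If $x\in(\Gamma_A\cup\Gamma_B)\setminus\langle\gamma\rangle$, then no entry of $\sigma(x)$ vanishes. If $x_j\in\Gamma_A\setminus\langle\gamma\rangle$ and $y_j\in\Gamma_B\setminus\langle\gamma\rangle$, then
\[ r\big(\sigma(x_1y_1\cdots x_my_m)\big)=r\big(|\sigma(x_1)|\,|\sigma(y_1)|\cdots|\sigma(x_m)|\,|\sigma(y_m)|\big). \]
\end{lemma}

\begin{proof}
The transversality theorem of \cite{BCL} states that if two elements of $\Gamma$ have disjoint axes, then any $d$ of the $2d$ eigenlines of their images under $\sigma$ span $\R^d$. Applied to $\gamma$ and $x\gamma x^{-1}$, it gives the first assertion.

Both sides of the identity are independent of the adapted basis. Consider first the holonomy $\sigma_0$ of the hyperbolic metric, conjugated so that $\gamma^+=\infty$, $\gamma^-=0$ and $I_A=(0,\infty)$. Let $J=\mathrm{diag}(1,-1)$, $x\in\Gamma_A\setminus\langle\gamma\rangle$ and $y\in\Gamma_B\setminus\langle\gamma\rangle$. Then $\sigma_0(x)J$ and $J\sigma_0(y)$ map $[0,\infty]$ into $(0,\infty)$, so up to sign they have positive entries. Their symmetric powers have the same property in the monomial basis.

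Let $J_d$ be the $(d-1)$-st symmetric power of $J$, a diagonal matrix with entries $\pm1$. Join the Fuchsian representation to $\sigma$ by a path, and carry an adapted basis along it. No entry vanishes on the way, so at the end $\sigma(x)J_d=\pm|\sigma(x)|$ and $J_d\sigma(y)=\pm|\sigma(y)|$. Hence $\sigma(x)\sigma(y)=\pm|\sigma(x)|\,|\sigma(y)|$, and the identity follows.
\end{proof}

Call a matrix $M$ \emph{$K$-balanced} if all entries of $M$ have modulus at least $\|M\|/K$, and all entries of $M^{-1}$ have modulus at least $\|M^{-1}\|/K$.

\begin{lemma} \label{lem:balanced}
Write $\rho\in\Hit_d(S)$ in an adapted basis. There is a $K$ such that $\rho(x)$ is $K$-balanced for all $x\in R_A\cup R_B$.
\end{lemma}

\begin{proof}
Let $\xi=(\xi^1,\dots,\xi^{d-1})$ be the limit map of $\rho$ from $\partial\Gamma$ to the space of full flags. We use two facts about it. First, by \cite{Labourie},
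\[ \xi^1(\omega)\oplus\xi^{i-1}(\gamma^+)\oplus\xi^{d-i}(\gamma^-)=\R^d\qquad\text{for }\omega\neq\gamma^\pm\text{ and }1\leq i\leq d. \]
This says that no coordinate vanishes on the line $\xi^1(\omega)$. The same fact for $\rho^*$ says that a linear form defining $\xi^{d-1}(\omega)$ has no zero coefficient. Second, if $x_k\to\omega$ and $x_k^{-1}\to\omega'$ in $\Gamma\cup\partial\Gamma$, with $\omega,\omega'\in\partial\Gamma$, then every limit of $\rho(x_k)/\|\rho(x_k)\|$ has image $\xi^1(\omega)$ and kernel $\xi^{d-1}(\omega')$. This is a general property of Anosov representations \cite{GGKW}.

Now take distinct elements $x_k\in R_A$, and pass to a subsequence with $x_k\to\omega$ and $x_k^{-1}\to\omega'$. The translates of the axis of $\gamma$ by the $x_k$ are distinct, so the distance between $x_k\gamma^+$ and $x_k\gamma^-$ tends to zero. At least one of these two sequences tends to $\omega$. Thus $\omega=\lim x_k\gamma^+$ lies in the chosen compact arc of $I_A$, and so does $\omega'$ for the same reason. By the two facts above, limits of $\rho(x_k^{\pm1})/\|\rho(x_k^{\pm1})\|$ are rank one matrices with no zero entry. Together with Lemma \ref{lem:positive}, this gives a uniform $K$ for $R_A$. The argument for $R_B$ is identical.
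\end{proof}

The third lemma is a standard rigidity statement; compare \cite{DalboKim, CDPW}.

\begin{lemma} \label{lem:rigid}
Let $\tau,\tau'$ be Zariski dense representations of a group in $\PGL_d(\R)$. If $L_{\tau'}=\kappa L_\tau$ for some $\kappa>0$, then $\tau'$ is conjugate to $\tau$ or to $\tau^*$.
\end{lemma}

\begin{proof}
By Benoist \cite{Benoist}, the Jordan projections of a Zariski dense subgroup of a real semisimple group span the Cartan subspace. Those of $(\tau,\tau')$ lie in a hyperplane, so $(\tau,\tau')$ is not Zariski dense in $\PGL_d\times\PGL_d$. Since $\PGL_d$ is simple, Goursat's lemma shows that the Zariski closure is the graph of an automorphism. Up to conjugation, this automorphism is the identity or the contragredient.
\end{proof}

\begin{rem} \label{rem:open}
A representation with infinite image is Zariski dense exactly when its adjoint action on $\mathfrak{sl}_d(\R)$ is irreducible, and irreducibility is an open condition. Also, for $d\geq3$ the contragredient is an outer automorphism, so a Zariski dense $\tau$ is not conjugate to $\tau^*$.
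\end{rem}

Finally, we introduce a parameter which measures bending. Fix $x_0\in R_A$ and $y_0\in R_B$. Let $X_A$ be the set of homomorphisms $\tau\colon\Gamma_A\to\PGL_d(\R)$ such that $\tau(\gamma)$ is diagonal with entries of strictly decreasing modulus, and the first row of $\tau(x_0)$ is constant and non-zero. Define $X_B$ in the same way, using $y_0$. These spaces are locally compact, and each contains at most one point of any conjugacy class.

By Lemma \ref{lem:positive}, the restrictions of $\sigma\in\Hit_d(S)$ to $\Gamma_A$ and $\Gamma_B$ are conjugate to points $\sigma^A\in X_A$ and $\sigma^B\in X_B$. In the adapted basis where $\sigma|_{\Gamma_A}=\sigma^A$, we have $\sigma|_{\Gamma_B}=D\sigma^BD^{-1}$ for a unique diagonal matrix $D$ with first entry $1$. Define $b(\sigma)\in\R^d$ by $|D|=e^{b(\sigma)}$. The maps $\sigma\mapsto\sigma^A$, $\sigma^B$, $\lambda(\sigma)$, $b(\sigma)$ are continuous on $\Hit_d(S)$.

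Given $v\in\R^d$ with $v_1=0$, the \emph{bending} $\sigma[v]$ agrees with $\sigma$ on $\Gamma_A$ and with $e^v\sigma e^{-v}$ on $\Gamma_B$, in an adapted basis. It is joined to $\sigma$ by the path $\sigma[tv]$, so it is Hitchin. It satisfies
\[ \sigma[v]^A=\sigma^A,\qquad \sigma[v]^B=\sigma^B,\qquad b(\sigma[v])=b(\sigma)+v. \]

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

From now on $d\geq3$, and $L$ is one of the two length functions. To $\sigma\in\Hit_d(S)$ we attach the $d$ points $(\lambda_i(\sigma),b_i(\sigma))$ in the plane. Let $\beta(\sigma)$ be the signed height of the second point above the line through the first and the last. This is a continuous function on $\Hit_d(S)$.

\subsection{Outline of the Proof} \label{sec:outline}

We will construct $\rho\in\Hit_d(S)$ and bendings $\rho_s,\rho_s'$ of $\rho$ with the following properties. All errors $o(1)$ are uniform over $\Gamma$.
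\begin{enumerate}
\item \label{item:dense} The restrictions $\rho^A$ and $\rho^B$ are Zariski dense.
\item \label{item:entropy} As $s\to\infty$, the entropies $h(\rho_s)$ and $h(\rho_s')$ tend to the same number $h_*>0$.
\item \label{item:shorter} As $s\to\infty$, we have $L_{\rho'_s}\leq(1+o(1))L_{\rho_s}$. For the Hilbert length, we also have $L_{\rho_s}\leq(1+o(1))L_{\rho_s'}$.
\item \label{item:sign} We have $\beta(\rho_s)>0>\beta(\rho_s')$.
\item \label{item:wall} Suppose that $s_k\to\infty$, and that $\sigma_k\in\Hit_d(S)$ satisfy $\sigma_k^A\to\rho^A$, $\sigma_k^B\to\rho^B$ and
\[ (1-o(1))L_{\rho'_{s_k}}\leq L_{\sigma_k}\leq(1+o(1))L_{\rho_{s_k}}. \]
Then $\beta(\sigma_k)\neq0$ for all large $k$.
\end{enumerate}

Granting these, we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Properties \eqref{item:entropy} and \eqref{item:shorter} give $\dT(\rho_s,\rho_s')\to0$, and also $\dT(\rho_s',\rho_s)\to0$ for the Hilbert length.

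Suppose that no $c>0$ works for all large $s$. Then there are $s_k\to\infty$ and paths from $\rho_{s_k}$ to $\rho'_{s_k}$ on which $\dT(\rho_{s_k},\sigma)+\dT(\sigma,\rho'_{s_k})$ tends uniformly to zero. Both terms are non-negative. Put $\kappa(\sigma)=h(\sigma)/h_*$. By property \eqref{item:entropy}, there are $\epsilon_k\to0$ such that every $\sigma$ on the $k$-th path satisfies
\begin{equation} \label{eqn:between}
e^{-\epsilon_k}L_{\rho'_{s_k}}\leq\kappa(\sigma)L_\sigma\leq e^{\epsilon_k}L_{\rho_{s_k}}.
\end{equation}
On $\Gamma_A$ and $\Gamma_B$, both $L_{\rho_{s_k}}$ and $L_{\rho'_{s_k}}$ agree with $L_\rho$.

Let $U$ be a compact neighborhood of $\rho^A$ in $X_A$. By property \eqref{item:dense} and Remark \ref{rem:open}, if $U$ is small then its elements are Zariski dense and none of them is conjugate to $(\rho^A)^*$. We claim that for large $k$, every $\sigma$ on the $k$-th path has $\sigma^A\in U$.

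If not, then infinitely many of the paths contain a point $\tau_k$ with $\tau_k^A\in\partial U$, because each path starts with restriction $\rho^A$. Pass to a subsequence with $\tau_k^A\to\tau\in\partial U$. Evaluating \eqref{eqn:between} at $\gamma$ shows that $\kappa(\tau_k)$ converges to some $\kappa>0$. Evaluating it at the other elements of $\Gamma_A$ gives $\kappa L_\tau=L_{\rho^A}$. By Lemma \ref{lem:rigid} and the choice of $U$, the representation $\tau$ is conjugate to $\rho^A$. Both lie in $X_A$, so $\tau=\rho^A$, which is not on $\partial U$. This proves the claim.

The same argument applies to $B$, and $U$ may be taken arbitrarily small. Thus $\sigma^A\to\rho^A$ and $\sigma^B\to\rho^B$ uniformly on the paths. Evaluating \eqref{eqn:between} at $\gamma$ once more, we get $\kappa(\sigma)\to1$ uniformly.

By property \eqref{item:sign}, the $k$-th path contains a point $\sigma_k$ with $\beta(\sigma_k)=0$. We have just verified that these points satisfy the hypotheses of property \eqref{item:wall}, so we have a contradiction.

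For the Hilbert length, \eqref{eqn:between} is unchanged if the paths end at $(\rho'_{s_k})^*$. The restriction of this endpoint to $\Gamma_A$ is conjugate to $(\rho^A)^*$, so it contradicts the claim about $U$. This gives the remaining assertion of Remark \ref{rem:scope}.
\end{proof}

It remains to build the representations. We first express the length of every word \eqref{eqn:word} in terms of a polygon, with a bounded error for each crossing of $\gamma$. For large bendings this error is negligible, and properties \eqref{item:shorter} and \eqref{item:wall} become statements about nested polygons.

\subsection{Construction of the Representations} \label{sec:construction}

For $\lambda,v\in\R^d$, let $P_{\lambda,v}\subset\R^2$ be the convex hull of the points $(\lambda_i,v_i)$. For the spectral length, put
\[ Q_{\lambda,v}=P_{\lambda,v},\qquad \nu(M)=\log\|M\|. \]
For the Hilbert length, put
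\[ Q_{\lambda,v}=P_{\lambda,v}-P_{\lambda,v},\qquad \nu(M)=\log\|M\|+\log\|M^{-1}\|, \]
where $P-P=\{p-p' : p,p'\in P\}$. In both cases $\nu\geq0$. Let $H_Q(z)=\max_{p\in Q}\langle p,z\rangle$ denote the support function of $Q$, and define
\[ W_{\lambda,v}(t,t')=H_{Q_{\lambda,v}}(t,1)+H_{Q_{\lambda,v}}(t',-1). \]
This is the total cost of crossing $\gamma$ and coming back, with winding numbers $t$ and $t'$. It is continuous in all variables, and $W_{\lambda,sv}(st,st')=sW_{\lambda,v}(t,t')$ for $s>0$.

\begin{claim} \label{claim:length}
For every $K$ there is a $C=C(K,d)$ with the following property. Let $\sigma\in\Hit_d(S)$, and let $w$ be a word \eqref{eqn:word} for which all the matrices $\sigma^A(x_j)$ and $\sigma^B(y_j)$ are $K$-balanced. Then
\[ \Big|L_\sigma(w)-\sum_{j=1}^m\Big(\nu(\sigma^A(x_j))+\nu(\sigma^B(y_j))+W_{\lambda(\sigma),b(\sigma)}(n_j,n_j')\Big)\Big|\leq Cm. \]
\end{claim}

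\begin{proof}
Write $\lambda=\lambda(\sigma)$, $b=b(\sigma)$ and $P=P_{\lambda,b}$. By Lemma \ref{lem:positive}, $r(\sigma(w))$ is the spectral radius of
\[ \prod_{j=1}^m|\sigma^A(x_j)|\,e^{b+n_j\lambda}\,|\sigma^B(y_j)|\,e^{-b+n_j'\lambda}. \]
The spectral radius of a non-negative matrix is monotone in its entries. Let $E$ be the matrix with all entries equal to one. Replacing each factor $|M|$ by $\|M\|E$ therefore changes the spectral radius by a factor of at most $K^{2m}$. For positive diagonal matrices $D_i$, the product $ED_1\cdots ED_{2m}$ has rank one and spectral radius $\prod\operatorname{tr}D_i$. Up to an error of at most $\log d$, we have
\[ \log\operatorname{tr}e^{b+n\lambda}=H_P(n,1),\qquad \log\operatorname{tr}e^{-b+n'\lambda}=H_P(n',-1). \]
This proves the claim for the spectral length.

The same computation applies to $w^{-1}$, where the diagonal factors are $e^{-b-n_j\lambda}$ and $e^{b-n_j'\lambda}$. Since $H_P(z)+H_P(-z)=H_{P-P}(z)$, adding the two estimates proves the claim for the Hilbert length.
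\end{proof}

Next we choose the representation to be bent. The following claim gives property \eqref{item:dense}.

\begin{claim} \label{claim:base}
There is a $\rho\in\Hit_d(S)$ such that $\rho^A$ and $\rho^B$ are Zariski dense, the numbers $\lambda_i(\rho)$ are equally spaced, and $b(\rho)=0$.
\end{claim}

\begin{proof}
Start with a Fuchsian representation $\rho_F$, for which the $\lambda_i$ are equally spaced. Choose a simple closed curve $\alpha$ in $A$ which does not separate $A$. Cutting along $\alpha$ presents $\Gamma$ as an HNN extension, with a stable letter $t\in\Gamma_A$. Let $Z$ be a positive diagonal matrix in an eigenbasis of $\rho_F(\alpha)$, whose consecutive entries have distinct prime ratios. It generates a Zariski dense subgroup of the diagonal torus. Replacing $\rho_F(t)$ by $\rho_F(t)Z$ gives a new Hitchin representation, which is unchanged on $\pi_1(S\setminus\alpha)$, and in particular on $\Gamma_B$.

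Consider the Zariski closure of the new image of $\Gamma_A$. It contains the principal $\PGL_2$, because $\pi_1(A\setminus\alpha)$ is non-abelian. It then contains $\rho_F(t)$, hence $Z$, hence the whole diagonal torus. Under the principal $\mathfrak{sl}_2$, the algebra $\mathfrak{sl}_d$ is a sum of irreducible modules of dimensions $3,5,\dots,2d-1$. Each of them contains a non-zero vector fixed by $\rho_F(\alpha)$, and such a vector is diagonal. So the Lie algebra of the Zariski closure contains all these modules, and equals $\mathfrak{sl}_d$.

Now perform the same operation in $B$. This does not change the restriction to $\Gamma_A$, and neither operation changes the image of $\gamma$. A final bending along $\gamma$ makes $b$ vanish.
\end{proof}

Fix this $\rho$ and put $\lambda=\lambda(\rho)$. We abbreviate $P_{\lambda,v}$, $Q_{\lambda,v}$ and $W_{\lambda,v}$ to $P_v$, $Q_v$ and $W_v$. Since $b(\rho)=0$, the matrices $\rho^A(x)$ and $\rho^B(y)$ agree with $\rho(x)$ and $\rho(y)$, up to changing the signs of the vectors in one adapted basis. Lemma \ref{lem:balanced} and Claim \ref{claim:length} then give a constant $C$ such that, for every $v$ and every word \eqref{eqn:word},
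\begin{equation} \label{eqn:length}
\Big|L_{\rho[v]}(w)-\sum_{j=1}^m\Big(\nu(\rho(x_j))+\nu(\rho(y_j))+W_v(n_j,n_j')\Big)\Big|\leq Cm.
\end{equation}

Call $v$ \emph{non-degenerate} if the points $(\lambda_i,v_i)$ are not collinear. In that case $Q_v$ contains a disk centered on the vertical axis, because $\sum\lambda_i=0$. Hence there is a $c_v>0$ with
\begin{equation} \label{eqn:penalty}
W_{sv}(t,t')\geq c_v\,(s+|t|+|t'|)\qquad\text{for all }s>0.
\end{equation}
This inequality is the penalty for crossing $\gamma$. Its first consequence concerns entropy.

\begin{claim} \label{claim:entropy}
There is an $h_*>0$ such that $h(\rho[sv])\to h_*$ as $s\to\infty$, for every non-degenerate $v$.
\end{claim}

\begin{proof}
Let $h_*$ be the critical exponent of
\[ F(\delta)=\sum_{[w]}e^{-\delta L_\rho(w)}+\sum_{x\in R_A\cup R_B}e^{-\delta\nu(\rho(x))}, \]
where the first sum runs over the non-trivial conjugacy classes of $\Gamma$ which meet $\Gamma_A\cup\Gamma_B$. The number of these classes grows exponentially with word length, and $L_\rho$ is at most a constant times word length. Thus $h_*>0$.

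The classes in the first sum have the same lengths for $\rho[sv]$ as for $\rho$. By the conjugacy theorem for amalgamated products, the elements $xy_0$ with $x\in R_A$ are pairwise non-conjugate. By \eqref{eqn:length}, their lengths are $\nu(\rho(x))+O(1)$ when $s$ is fixed. The same holds for the elements $x_0y$ with $y\in R_B$. Therefore $h(\rho[sv])\geq h_*$.

Now let $\delta>h_*$. By \eqref{eqn:length} and \eqref{eqn:penalty}, the classes which do not meet $\Gamma_A\cup\Gamma_B$ contribute at most
\[ \sum_{m\geq1}\Big(e^{\delta C}F(\delta)^2\sum_{n,n'\in\Z}e^{-\delta c_v(s+|n|+|n'|)}\Big)^m \]
to the series defining $h(\rho[sv])$. This is finite for large $s$, and then $h(\rho[sv])\leq\delta$.
\end{proof}

We can now define the two families. Put $q_i=(i-1)(d-i)$. The points $(\lambda_i,q_i)$ lie on a strictly concave parabola, and $q_1=q_d=0$. We set
\[ \rho_s=\rho[sa],\qquad \rho'_s=\rho[sa'], \]
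where $a$ and $a'$ are chosen as follows.
\begin{enumerate}[(A)]
\item For the spectral length with $d\geq4$, let $a_i=a_i'=q_i$ for $i\neq2,3$, and let
\[ a_2=q_2,\quad a_3=-1,\qquad a_2'=-\tfrac12,\quad a_3'=\tfrac12(q_2+q_4). \]
\item For the spectral length with $d=3$, let $a=q=(0,1,0)$ and $a'=-s^{-1/2}q$.
\item For the Hilbert length, let $a=q$ and $a'=-q$.
\end{enumerate}
In each case the first and last coordinates vanish, and $a_2>0>a_2'$. This gives property \eqref{item:sign}. Property \eqref{item:entropy} follows from Claim \ref{claim:entropy}, since in case (B) we have $\rho_s'=\rho[\sqrt s\,(-q)]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=0.75]
\fill[blue!12] (2,0)--(0,3)--(-1,3)--(-2,0)--(1,-0.5)--cycle;
\draw[gray,dotted] (-2,0)--(2,0);
\draw[thick] (2,0)--(1,3)--(-1,3)--(-2,0)--(0,-1)--cycle;
\draw[blue,dashed,thick] (2,0)--(0,3)--(-1,3)--(-2,0)--(1,-0.5)--cycle;
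\node[right] at (2,0) {$p_1$};
\node[above] at (1,3) {$p_2$};
\node[below] at (0,-1) {$p_3$};
\node[above] at (-1,3) {$p_4$};
\node[left] at (-2,0) {$p_5$};
\node[below right,blue] at (1,-0.5) {$p_2'$};
\node[above,blue] at (0,3) {$p_3'$};
\end{tikzpicture}
\caption{Case (A) for $d=5$, with $p_i=(\lambda_i,a_i)$ and $p_i'=(\lambda_i,a_i')$. The shaded polygon $P_{a'}$ lies inside $P_a$, and the second and third vertices have changed sides.}
\label{fig:polygons}
\end{figure}

\begin{claim} \label{claim:shorter}
Property \eqref{item:shorter} holds.
\end{claim}

\begin{proof}
We first compare $W_{a'}$ with $W_a$. Write $p_i=(\lambda_i,a_i)$ and $p_i'=(\lambda_i,a_i')$.

In case (A), $p_2'$ is the midpoint of $p_1p_3$ and $p_3'$ is the midpoint of $p_2p_4$, as in Figure \ref{fig:polygons}. So $P_{a'}\subset P_a$ and $W_{a'}\leq W_a$.

In case (B), we have
\[ W_a(t,t')=\max(1,\lambda_1|t|)+\lambda_1|t'|,\qquad W_{a'}(t,t')=\lambda_1|t|+\max(s^{-1/2},\lambda_1|t'|). \]
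Thus $W_{a'}\leq W_a+s^{-1/2}\leq(1+s^{-1/2})W_a$.

In case (C), the symmetries $\lambda_{d+1-i}=-\lambda_i$ and $q_{d+1-i}=q_i$ give $P_{a'}=-P_a$. So $Q_{a'}=Q_a$ and $W_{a'}=W_a$.

In all cases, then, $W_{sa'}\leq(1+s^{-1/2})W_{sa}$. For a word \eqref{eqn:word}, estimate \eqref{eqn:length} gives
\[ L_{\rho'_s}(w)\leq(1+s^{-1/2})\big(L_{\rho_s}(w)+Cm\big)+Cm. \]
By \eqref{eqn:length} and \eqref{eqn:penalty}, we also have $L_{\rho_s}(w)\geq(c_as-C)m$. Hence $L_{\rho'_s}(w)\leq(1+o(1))L_{\rho_s}(w)$, uniformly in $w$. On elements conjugate into $\Gamma_A$ or $\Gamma_B$ the two lengths are equal. In case (C), the roles of $a$ and $a'$ can be exchanged.
\end{proof}

The last property is detected by curves with a single loop on each side of $\gamma$.

\begin{claim} \label{claim:wall}
Property \eqref{item:wall} holds.
\end{claim}

\begin{proof}
Suppose not, and pass to a subsequence with $\beta(\sigma_k)=0$ for all $k$. Put $W_k=W_{\lambda(\sigma_k),b(\sigma_k)}$, and note that $\lambda(\sigma_k)\to\lambda$. The matrices $\sigma_k^A(x_0)$ and $\sigma_k^B(y_0)$ converge to $\rho^A(x_0)$ and $\rho^B(y_0)$. For large $k$ they are therefore uniformly balanced and have bounded $\nu$. Apply Claim \ref{claim:length} to the words $x_0\gamma^ny_0\gamma^{n'}$, for each of $\sigma_k$, $\rho_{s_k}$ and $\rho'_{s_k}$. The hypothesis on lengths gives a constant $C_1$ such that
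\begin{equation} \label{eqn:test}
(1-o(1))W_{s_ka'}(n,n')-C_1\leq W_k(n,n')\leq(1+o(1))W_{s_ka}(n,n')+C_1,
\end{equation}
uniformly in $n,n'\in\Z$.

Consider case (B) first. Here $\beta(\sigma_k)=0$ means that the three points $(\lambda_i(\sigma_k),b_i(\sigma_k))$ lie on a line, say of slope $\theta_k$. Let $n$ be an integer nearest to $-\theta_k$. Then $W_k(n,-n)$ is the difference between the largest and smallest coordinates of $b(\sigma_k)+n\lambda(\sigma_k)$. It is at most $\frac12(\lambda_1(\sigma_k)-\lambda_3(\sigma_k))$, which is bounded. On the other hand, $W_{s_ka'}(n,-n)\geq\sqrt{s_k}$. This contradicts \eqref{eqn:test}.

In cases (A) and (C), the vector $a'$ does not depend on $s$. We have
\[ W_k(0,0)\geq\max_i b_i(\sigma_k)-\min_i b_i(\sigma_k)\qquad\text{and}\qquad b_1(\sigma_k)=0, \]
so \eqref{eqn:test} shows that $b(\sigma_k)/s_k$ is bounded. Pass to a subsequence along which it converges to a vector $v$. Then $v_1=0$, and $(\lambda_2,v_2)$ lies on the line through $(\lambda_1,0)$ and $(\lambda_d,v_d)$. Take $n=\lfloor s_kt\rfloor$ and $n'=\lfloor s_kt'\rfloor$ in \eqref{eqn:test}, divide by $s_k$, and let $k\to\infty$. We obtain
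\begin{equation} \label{eqn:limit}
W_{a'}\leq W_v\leq W_a\quad\text{on }\R^2.
\end{equation}
We treat the two cases separately.

\emph{Case (A).} Let $\eta=\sup_t\big(H_{P_v}(t,1)-H_{P_a}(t,1)\big)$. The second inequality in \eqref{eqn:limit} shows that $\eta$ is finite and that $H_{P_v}(t',-1)-H_{P_a}(t',-1)\leq-\eta$ for all $t'$. Thus $P_v\subset P_a+(0,\eta)$. In both $P_v$ and $P_a$, the only point with abscissa $\lambda_1$ is $(\lambda_1,0)$, so $\eta=0$. The first inequality is handled in the same way, and we conclude that
\[ P_{a'}\subset P_v\subset P_a. \]
Each $p_i$ with $i\geq4$ lies on the parabola, and $P_a$ lies below the parabola, so $p_i$ is an extreme point of $P_a$. It also belongs to $P_{a'}$. Hence it is an extreme point of $P_v$, which forces $v_i=q_i$ for all $i\geq4$. In particular $v_d=0$, and so $v_2=0$.

The polygon $P_v$ contains the point $p_2'$, whose ordinate is negative. Since $v_i\geq0$ for all $i\neq3$, we must have $v_3<0$. Let $\ell$ be the line through $p_1$ and $p_4$. The points $(\lambda_2,0)$ and $(\lambda_3,v_3)$ lie on or below $\ell$, because $q_4\geq0$. The points $p_i$ with $i>4$ lie below $\ell$ by concavity. Therefore all of $P_v$ lies on or below $\ell$. But $P_v$ contains $p_3'$, the midpoint of $p_2p_4$, and this point is strictly above $\ell$ because $p_2$ is. This is a contradiction.

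\emph{Case (C).} Here $W_{a'}=W_a$, so \eqref{eqn:limit} gives $W_v=W_a$. The polygons $Q_v$ and $Q_a$ are centrally symmetric. Setting $t'=-t$ shows that their support functions agree, so $Q_v=Q_a$. Comparing their rightmost points, we get $v_1-v_d=0$. Hence $v_d=0$ and $v_2=0$.

The outer normal of $P_a$ along the edge $p_1p_2$ has the form $(t_0,1)$ with $t_0>0$. For $t$ slightly less than $t_0$, the linear form $\langle\cdot,(t,1)\rangle$ attains its maximum on $P_a$ only at $p_2$, and its minimum only at $p_d$. So $p_2-p_d=(\lambda_2-\lambda_d,q_2)$ is an extreme point of $Q_a$. Since $Q_a=Q_{-a}$ is symmetric about the horizontal axis, the point $(\lambda_2-\lambda_d,-q_2)$ is extreme as well.

Every extreme point of $Q_v$ has the form $(\lambda_i-\lambda_j,v_i-v_j)$. As the $\lambda_i$ are equally spaced, the abscissa $\lambda_2-\lambda_d$ occurs only for $(i,j)=(2,d)$ and $(i,j)=(1,d-1)$. These two pairs must account for the two extreme points just found. Thus $v_2-v_d=\pm q_2\neq0$, which is again a contradiction.
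\end{proof}

We have now established properties \eqref{item:dense}--\eqref{item:wall}, and with them Theorem \ref{thm:main}.

\end{document}
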